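\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\hardy}{\mathcal{H}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp eigenvalue asymptotics for Fisher--Hartwig symbols]{Sharp eigenvalue asymptotics for Hermitian Toeplitz matrices with Fisher--Hartwig symbols}
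\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wszoła recently used a phase equation to approximate the $n$th eigenvalue of the $N\times N$ Toeplitz matrix with symbol $|1-z|^\alpha$, $\alpha\in(0,2)$, with an error $O(n^{-1}N^{-\alpha})$. We determine this error up to absolute constants, for all $\alpha$, $N$ and $n$. Its sign is $(-1)^n$, and for fixed $\alpha$ its order is $n^{-2}N^{-\alpha}(1-n/(N+1))^2$. We also find its leading term, uniformly in $n$, for every non-zero exponent $\alpha>-1$ and in the presence of a smooth even factor that keeps the symbol monotone. Both results follow from an exact phase equation, in which the interaction of the two ends of the matrix is described by a Hankel operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

An integrable $2\pi$-periodic function $g$ with Fourier coefficients $\hat g(k)$ generates the Toeplitz matrices $T_N(g)=(\hat g(j-k):0\leq j,k\leq N-1)$, and it is called their symbol. We study the individual eigenvalues of $T_N(g)$ when the symbol has one singularity of the type introduced by Fisher and Hartwig \cite{fh}:
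\begin{equation}\label{eq:g}
g(\ph)=\Bigl|2\sin\frac\ph2\Bigr|^\alpha g_0(\ph),\qquad \alpha>-1,\quad\alpha\neq0.
\end{equation}
The condition $\alpha>-1$ means that $g$ is integrable. We call $g$ \emph{admissible} if $g_0$ is positive, even, $2\pi$-periodic and of class $C^\infty$, if $g'\neq0$ on $(0,\pi)$, and if $g''(\pi)\neq0$. The \emph{pure} symbols, those with $g_0=1$, are admissible. We number the eigenvalues $\lambda_n$ of $T_N(g)$ increasingly if $\alpha>0$ and decreasingly if $\alpha<0$. In both cases
\[
\lambda_n=g(s_n),\qquad 0<s_1\leq\dots\leq s_N<\pi.
\]

For smooth symbols with two non-degenerate extrema, the numbers $s_n$ are known to be close to the solutions $\thet_n$ of the \emph{phase equation}
\begin{equation}\label{eq:phase}
(N+1)\thet+\eta(\thet)=n\pi;
\end{equation}
see \cite{bgm,dik,bbgm}. Here
\begin{equation}\label{eq:eta}
\eta(\thet)=\frac{\sin\thet}{\pi}\int_0^\pi\frac{\log b_\thet(\ph)-\log b_\thet(\thet)}{\cos\ph-\cos\thet}\,d\ph,
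\qquad
b_\thet(\ph)=\biggl|\frac{g(\ph)-g(\thet)}{2\cos\thet-2\cos\ph}\biggr|.
\end{equation}
Bogoya and Grudsky \cite{bg} extended this description to symbols \eqref{eq:g} with $\alpha\in(1,2)$, for $n/N$ bounded away from zero. A theorem of Rambour \cite{rambour} covers $\alpha\geq4$ away from both edges of the spectrum, with an error $O(N^{-3})$. Recently Wszoła \cite{w} treated all eigenvalues of the pure symbols with $\alpha\in(0,2)$. In this case \eqref{eq:phase} has a unique solution, and Theorem~1.2 in \cite{w} states that
\begin{equation}\label{eq:old}
|\lambda_n-g(\thet_n)|\leq\frac{C}{(2-\alpha)\alpha^{3/2}}\,\frac1{nN^\alpha}\Bigl(1-\frac n{N+1}\Bigr).
\end{equation}

Our first result replaces \eqref{eq:old} by a two-sided estimate, which is therefore optimal in each of the three parameters. We write $x\approx y$ if $x/y$ lies between two positive constants.

\begin{theorem}\label{thm:sharp}
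Let $g$ be the pure symbol with $\alpha\in(0,2)$. For $N\geq2$ and $1\leq n\leq N$,
\begin{equation}\label{eq:sharp}
(-1)^n\bigl(\lambda_n-g(\thet_n)\bigr)\approx\alpha(2-\alpha)\Bigl(\alpha+\frac1{\log(n+1)}\Bigr)\frac1{n^2N^\alpha}\Bigl(1-\frac n{N+1}\Bigr)^2
\end{equation}
and
\begin{equation}\label{eq:sharp:phase}
(-1)^n\bigl((N+1)s_n+\eta(s_n)-n\pi\bigr)\approx\frac{\alpha(2-\alpha)}{n((n+1)^\alpha-1)}\Bigl(1-\frac n{N+1}\Bigr).
\end{equation}
The constants do not depend on $\alpha$, $n$ or $N$.
\end{theorem}

In particular, the phase equation overestimates every eigenvalue of odd index and underestimates every eigenvalue of even index. The next theorem gives the leading term of the error for all admissible symbols. Let
\[
c_\alpha=\frac{\Gamma(1+\alpha)\sin(\alpha\pi/2)}{\pi}.
\]

\begin{theorem}\label{thm:general}
Let $g$ be admissible and $0<\delta<\min\{|\alpha|,1\}$. For $1\leq n\leq N$, equation \eqref{eq:phase} has a solution $\thet_n\in(0,\pi)$, which is unique if $n\geq n_0(g)$. Every solution satisfies the following, with constants depending only on $g$ and $\delta$.
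\begin{enumerate}
\item If $\alpha>0$, then
\[
\lambda_n=g(\thet_n)+\frac{g'(\thet_n)}{g(\thet_n)}\,\frac{\cot(\thet_n/2)}{N^{2+\alpha}}\Bigl((-1)^nc_\alpha g_0(0)+O(n^{-\delta})\Bigr).
\]
If $\alpha$ is an even integer, then $c_\alpha=0$ and any $\delta>0$ is allowed.
\item If $-1<\alpha<0$, then
\[
\lambda_n=g(\thet_n)-\frac{g'(\thet_n)\cot(\thet_n/2)}{4N^2}\Bigl(\alpha^2+2(-1)^n\alpha+O(n^{-\delta})\Bigr).
\]
\end{enumerate}
\end{theorem}

Thus, for large $n$, the error has exact order $n^{-2}N^{-\alpha}(1-n/(N+1))^2$ whenever $\alpha>0$ is not an even integer. For $\alpha<0$ the factor $n^{-2}$ becomes $n^{\alpha-2}$. For the pure symbols with $\alpha>0$ the theorem reads
\begin{equation}\label{eq:pure:leading}
\lambda_n=g(\thet_n)+\frac{\alpha\cot^2(\thet_n/2)}{2N^{2+\alpha}}\Bigl((-1)^nc_\alpha+O(n^{-\delta})\Bigr).
\end{equation}

The error can be removed altogether by adding one term to \eqref{eq:phase}. Let $\eta_\thet$ be the conjugate function of $\log b_\thet$, so that $\eta(\thet)=\eta_\thet(\thet)$. Define
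\begin{equation}\label{eq:H}
\beta_k=-\frac1{2\pi}\int_0^{2\pi}e^{i\eta_\thet(\ph)+ik\ph}\,d\ph,\qquad H=(\beta_{N+1+j+l}:j,l\geq0),
\end{equation}
and $h_j(\thet)=\sum_{l\geq0}(H^je_0)_l\,e^{il\thet}$, where $e_0=(1,0,0,\dots)$.

\begin{theorem}\label{thm:exact}
Let $g$ be admissible with $\alpha>0$. For all $N\geq1$, $\thet\in(0,\pi)$ and $t\in[-1,1]$, the series $\sum_{j\geq0}t^jh_j(\thet)$ converges absolutely to a non-zero number. Choose its argument to be continuous in $t$ and zero at $t=0$. Then for $1\leq n\leq N$ the number $s_n$ is the only solution in $(0,\pi)$ of
\begin{equation}\label{eq:exact}
(N+1)\thet+\eta(\thet)+2\arg\sum_{j=0}^\infty(-1)^{(n+1)j}h_j(\thet)=n\pi.
\end{equation}
Moreover, $|h_j(s_n)|\leq C^jn^{-1-j\alpha}$ for $j\geq1$ and $n\geq n_0(g)$.
\end{theorem}

Truncating the series gives phase equations whose remainders are as high a power of $1/n$ as we wish. For the symbols of Theorem~\ref{thm:sharp}, the terms $h_j$ are the explicit integrals \eqref{eq:hj}.

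We also extend the two-term formula of Theorem~1.4 in \cite{w} to any number of terms.

\begin{corollary}\label{cor:expansion}
Let $g$ be admissible, let $U=n\pi/(N+1)$, and let $E(n,N)=\lambda_n-g(\thet_n)$ be the error described above. For every $K\geq1$, uniformly in $1\leq n\leq N$,
\[
\lambda_n=g(U)+\sum_{k=1}^K\frac{(-1)^k(g'\eta^k)^{(k-1)}(U)}{k!\,(N+1)^k}+E(n,N)+O\Bigl(\frac{n^{\alpha-K-1}}{N^\alpha}\Bigr).
\]
\end{corollary}

Finally, let $\Lambda_n$ be the eigenvalues of $(-d^2/dx^2)^{\alpha/2}$ in $(-1,1)$ with zero exterior condition. Kwaśnicki \cite{k} proved that $\Lambda_n=(n\pi/2-(2-\alpha)\pi/8)^\alpha+O(1/n)$. Zhang \cite{z} recently showed that, for fixed $\alpha\in(0,2)$ and $n\to\infty$, the remainder is asymptotic to a multiple of $(-1)^nn^{-2}$, and he computed the next term as well. His leading term is the continuous counterpart of \eqref{eq:pure:leading}. Theorem~\ref{thm:sharp} complements his result with the sign and the size of the remainder for every $n$, uniformly in $\alpha$.

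\begin{corollary}\label{cor:continuous}
For $\alpha\in(0,2)$ and $n\geq1$, with absolute constants,
\[
(-1)^n\biggl(\Lambda_n-\Bigl(\frac{n\pi}2-\frac{(2-\alpha)\pi}8\Bigr)^\alpha\biggr)\approx\alpha(2-\alpha)\Bigl(\alpha+\frac1{\log(n+1)}\Bigr)\frac1{n^2}.
\]
\end{corollary}

The eigenvalue estimates in \cite{k,w,z} rest on approximate eigenvectors, which we do not use. Our tools have the following origins. The quotient $b_\thet$ comes from the simple loop method \cite{bgm,bbgm}. Orthogonal polynomials were used to locate Toeplitz eigenvalues in \cite{dik,rambour}, and Step~1 in the proof of Proposition~\ref{prop:exact} is a version of the eigenvalue equation in \cite{rambour} that keeps track of the index. The representation of these polynomials by a Hankel operator (Lemma~\ref{lem:hankel}) is known in scattering and prediction theory \cite{aak,gc,ik,bik}. The analytic structure of the pure symbols used in Section~\ref{sec:pure} is the one exploited in \cite{kw}; a related reduction for integral operators appears in \cite{ck}. What we add is the equation \eqref{eq:exact}, a positivity argument that controls it even for $n=1$, and estimates of $\beta_k$ that remain uniform as $\thet$ approaches the singularity. Symbols that are not even are not considered here.

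\subsection{Organisation}
Section~\ref{sec:prelim} collects notation and known facts. In Section~\ref{sec:quotients} we estimate $b_\thet$, $\eta$ and $\beta_k$. The exact phase equation is derived in Section~\ref{sec:exact}, and its correction term is estimated in Section~\ref{sec:correction}. In Section~\ref{sec:proofs} we prove the results stated above and compare \eqref{eq:pure:leading} with the numerical data of \cite{w}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
Throughout the paper,
\[
M=N+1,\qquad\rho=1-\frac nM,\qquad\eps_n=(-1)^{n+1},\qquad\alpha_+=\max\{\alpha,0\},\qquad\omega(\ph)=2-2\cos\ph,
\]
and $\Delta f_k=f_{k+1}-f_k$. Periodic functions of $\ph$ are also regarded as functions of $z=e^{i\ph}$ on the boundary $\torus$ of the unit disk $\disk$. We identify $f=(f_k:k\geq0)\in\ell^2$ with the function $\sum f_kz^k$ in the Hardy space $\hardy^2$. The symbol $\|\cdot\|$ stands for the norm in $\ell^2$ and for the corresponding operator norm. Hilbert's inequality says that the matrix $(1/(1+j+l):j,l\geq0)$ has norm $\pi$. In particular, $\int_0^1|f(x)|^2dx\leq\pi\|f\|^2$.

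Constants may depend on $g$, on exponents such as $\delta$ or $p$, and on the number of derivatives or differences taken, but never on $\thet$, $n$ or $N$. In \eqref{eq:location}, in Section~\ref{sec:pure} and in the proof of Theorem~\ref{thm:sharp} they are absolute.

\subsection{Fisher--Hartwig symbol}
An admissible symbol satisfies
\begin{equation}\label{eq:g:bounds}
g(\ph)\approx\ph^\alpha,\qquad|g'(\ph)|\approx\ph^{\alpha-1}(\pi-\ph),\qquad|g^{(j)}(\ph)|\leq C\ph^{\alpha-j}
\end{equation}
on $(0,\pi)$. Since $g$ is even about $\pi$, we have $g=G(\omega)$ with $G$ smooth on $(0,4]$. Here $|G'(x)|\approx x^{\alpha/2-1}$ and $|G^{(j)}(x)|\leq Cx^{\alpha/2-j}$. For $\alpha>0$ and $k>\alpha/2$, the Fourier coefficients of the pure symbol $\omega^{\alpha/2}$ are
\begin{equation}\label{eq:ak}
a_k=-c_\alpha\frac{\Gamma(k-\alpha/2)}{\Gamma(k+1+\alpha/2)}.
\end{equation}
Hence $a_k=-c_\alpha k^{-1-\alpha}(1+O(1/k))$ and $|\Delta^ma_k|\leq Ck^{-1-\alpha-m}$.

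If $f$ is a unit vector in $\C^N$, then $|f(e^{i\ph})|^2$ has mean $1$ and is bounded by $N$. Since $g$ is monotone on $(0,\pi)$, this gives
\begin{equation}\label{eq:lambda1}
\lambda_1\geq\frac N\pi\int_0^{\pi/N}g(\ph)\,d\ph\quad\text{if }\alpha>0,\qquad
\lambda_1\leq\frac N\pi\int_0^{\pi/N}g(\ph)\,d\ph\quad\text{if }\alpha<0.
\end{equation}

For the pure symbol with $\alpha\in(0,2)$ we use Theorem~1.1, Proposition~4.2 and Lemma~5.2 in \cite{w}. They give
\begin{equation}\label{eq:quoted}
s_n,\thet_n\in\Bigl[\frac{(n-1)\pi}N,\frac{n\pi}M\Bigr],\qquad\thet_1\geq\frac\pi{2M},\qquad-1\leq\eta'\leq0.
\end{equation}
(We check in Lemma~\ref{lem:density} that the function $\eta$ of \cite{w} agrees with \eqref{eq:eta}.) In addition, \eqref{eq:lambda1} and $g(\ph)\geq(2\ph/\pi)^\alpha$ yield $s_1\geq2(1+\alpha)^{-1/\alpha}/N\geq2/(eN)$. Consequently, for these symbols every $\xi$ in the closed interval with endpoints $s_n$ and $\thet_n$ satisfies
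\begin{equation}\label{eq:location}
\xi\approx n/N,\qquad\pi-\xi\approx\rho,\qquad g'(\xi)\approx\alpha(n/N)^{\alpha-1}\rho.
\end{equation}

\subsection{Wiener--Hopf factorisation and orthogonal polynomials}\label{sec:opuc}
By a \emph{weight} we mean an even, periodic, integrable function $b$ that is smooth on $(0,2\pi)$ and satisfies $\inf b>0$. Every $b_\thet$ is a weight. With $L=\log b$, let
\[
D(z)=\exp\Bigl(\tfrac12\hat L(0)+\sum_{k\geq1}\hat L(k)z^k\Bigr).
\]
Then $D\in\hardy^2$, $1/D\in\hardy^\infty$, and $b=|D|^2$ on $\torus$. The conjugate function of $L$ is $\tilde L=2\arg D$. It is odd, smooth on $(0,2\pi)$, and zero at $\pi$. We set $S=D/\overline D=e^{i\tilde L}$ and $\beta_k=-\hat S(-k)$, and we define $H$ as in \eqref{eq:H}. The numbers $\beta_k$ are real. For real $f\in\ell^2$,
\begin{equation}\label{eq:projection}
\text{the part of $z^MSf$ with frequencies $\leq0$ is equal to $-\overline{Hf}$.}
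\end{equation}

Let $\Phi_k$ be the monic orthogonal polynomials in $L^2(b\,d\ph/2\pi)$, with norms $\|\Phi_k\|_b$, and let $\Phi_k^*(z)=z^k\Phi_k(1/z)$. The following facts can be found in Chapters~1--2 of \cite{simon}. The polynomial $\Phi_k$ has real coefficients, and its zeros lie in $\disk$. The polynomial $\Phi_k^*$ is the only one of degree at most $k$ that equals $1$ at $0$ and is orthogonal to $z,\dots,z^k$. There are numbers $\gamma_k\in(-1,1)$, the Verblunsky coefficients, such that
\begin{equation}\label{eq:opuc}
\langle\Phi_N^*,1\rangle_b=\|\Phi_N\|_b^2=D(0)^2\prod_{k\geq N}(1-\gamma_k^2)^{-1},\qquad\langle\Phi_N^*,z^{M}\rangle_b=\gamma_N\|\Phi_N\|_b^2.
\end{equation}
For $b=|1-z|^{-2d}$ with $0<d<1/2$ we have $\gamma_k=d/(k+1-d)$; see \cite{hosking}.

The quotient $z\Phi_N/\Phi_N^*$ is a Blaschke product of degree $M$ with real coefficients. On $\torus$ it is therefore equal to $e^{i\Theta(\ph)}$, where $\Theta$ is continuous and strictly increasing, $\Theta(0)=0$ and $\Theta(\pi)=M\pi$.

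\subsection{Fourier coefficients of singular functions}
Let $p>0$ be a non-integer. We say that a family of periodic functions $f=f_\thet$, $\thet\in(0,\pi]$, has \emph{order $p$} if each $f$ is of class $C^{\lfloor p\rfloor}$, is smooth away from $2\pi\Z$, and satisfies
\[
|f^{(j)}(\ph)|\leq C_j|\ph|^{-j}(|\ph|/\thet)^p\qquad\text{for all integers }j>p\text{ and }0<|\ph|\leq\pi.
\]

\begin{lemma}\label{lem:order}
A family of continuous functions has order $p$ if and only if
\[
|\Delta^m\hat f(\pm k)|\leq C_mk^{-1-m}(k\thet)^{-p}\qquad\text{for all }k\geq1,\ m\geq0,
\]
where $\Delta$ acts on $k$. In particular, conjugation preserves order $p$.
\end{lemma}

\begin{proof}
Multiplying by $\thet^p$, we remove $\thet$ from both conditions. Suppose that $f$ has order $p$. We may assume that $f$ has mean zero. Then $f,\dots,f^{(\lfloor p\rfloor)}$ are uniformly bounded, because they have mean zero and $f^{(\lfloor p\rfloor+1)}$ is bounded in $L^1$. Let $F=(e^{-i\ph}-1)^mf$, so that $\hat F(k)=\Delta^m\hat f(k)$. Put $J=m+\lfloor p\rfloor+1$ and $p'=p-\lfloor p\rfloor$. By the Leibniz rule, $F\in C^{J-1}$, $|F^{(J)}|\leq C|\ph|^{p'-1}$ and $|F^{(J+1)}|\leq C|\ph|^{p'-2}$. We split the integral defining the $k$th Fourier coefficient of $F^{(J)}$ at $|\ph|=1/k$, and integrate by parts once in the outer part. This gives $k^J|\hat F(k)|\leq Ck^{-p'}$, as required. For negative frequencies we consider $f(-\ph)$.

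Conversely, use a smooth dyadic partition of unity to write $f=\hat f(0)+\sum_{r\geq0}f_r$, where $f_r$ has frequencies $|k|\approx2^r$. Summing by parts $m$ times, we obtain $|f_r^{(j)}(\ph)|\leq C2^{r(j-p)}(1+2^r|\ph|)^{-m}$. If $j<p$, the sum over $r$ converges uniformly. If $j>p$, we take $m=j$, and the sum is at most $C|\ph|^{p-j}$.
\end{proof}

\section{Difference quotients of the symbol}\label{sec:quotients}

In this section $g$ is admissible. We write $L_\thet=\log b_\thet$ and $d=\max\{-\alpha/2,0\}$. The function $L_\thet^\circ=L_\thet+d\log\omega$ is continuous. We denote its conjugate function by $\eta_\thet^\circ$, so that
\begin{equation}\label{eq:eta:circ}
\eta_\thet(\ph)=\eta_\thet^\circ(\ph)+d(\pi-\ph),\qquad0<\ph<2\pi.
\end{equation}

\subsection{Estimates of derivatives}

\begin{lemma}\label{lem:L}
Let $i\geq0$, and let $p>0$ be a non-integer.
\begin{enumerate}
\item For $j\geq1$ and $\ph,\thet\in(0,\pi]$, we have $|\partial_\ph^j(\thet\partial_\thet)^iL_\thet(\ph)|\leq C\ph^{-j}$.
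\item If $p<|\alpha|$, or if $\alpha$ is an even integer, then $(\thet\partial_\thet)^iL_\thet^\circ$ has order $p$.
\item If $0<\alpha<p<\alpha+\min\{\alpha,1\}$, then $L_\thet+g_0(0)\omega^{\alpha/2}/g(\thet)$ has order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=(g(\ph)/g(\thet))^{\sgn\alpha}$. By \eqref{eq:g:bounds},
\begin{equation}\label{eq:y}
|\partial_\ph^j(\thet\partial_\thet)^iy|\leq C|\ph|^{-j}(|\ph|/\thet)^{|\alpha|},\qquad j\geq0.
\end{equation}
Fix $c\in(0,1)$ such that $y\leq1/2$ and $\omega(\ph)\leq\omega(\thet)/2$ whenever $|\ph|\leq c\thet$. In this region
\begin{equation}\label{eq:inner}
L_\thet^\circ=\log(1-y)+V_\thet.
\end{equation}
Here $V_\thet$ is the sum of $-\log(\omega(\thet)-\omega(\ph))$ and either $\log g(\thet)$, if $\alpha>0$, or $\log g_0(\ph)$, if $\alpha<0$. Thus $V_\thet$ is smooth across $\ph=0$, and $|\partial_\ph^j(\thet\partial_\thet)^iV_\thet|\leq C\thet^{-j}$ for $i+j\geq1$.

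It follows that $(\ph\partial_\ph)^j(\thet\partial_\thet)^iL_\thet(\ph)$, with $i+j\geq1$, is bounded for $\ph\leq c\thet$. Since $b_\thet(\ph)=b_\ph(\thet)$, it is also bounded for $\thet\leq c\ph$. In the remaining region $\ph\approx\thet$, and we write
\[
b_\thet(\ph)=\int_0^1\bigl|G'(t\omega(\ph)+(1-t)\omega(\thet))\bigr|\,dt.
\]
This shows that $b_\thet(\ph)\approx\thet^{\alpha-2}$ and $|(\ph\partial_\ph)^j(\thet\partial_\thet)^ib_\thet(\ph)|\leq C\thet^{\alpha-2}$, and (1) follows.

Part (2) follows from (1) when $|\ph|\geq c\thet$, and from \eqref{eq:y} and \eqref{eq:inner} when $|\ph|\leq c\thet$. If $\alpha$ is an even integer, then in the latter region $y$ is smooth and obeys the same bounds as $V_\thet$, so no restriction on $p$ is needed.

To prove (3), we first show that $L_\thet+y$ has order $p$. For $|\ph|\geq c\thet$ we use (1), \eqref{eq:y} and $p>\alpha$. For $|\ph|\leq c\thet$, the $j$th derivative of $\log(1-y)+y$ is $O(|\ph|^{-j}(|\ph|/\thet)^{2\alpha})$, and $p<2\alpha$. Finally, the $j$th derivative of $y-g_0(0)\omega^{\alpha/2}/g(\thet)$ is $O(\thet^{-\alpha}|\ph|^{\alpha+2-j})$, so this difference has order $p$ too.
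\end{proof}

By Lemmas~\ref{lem:order} and~\ref{lem:L}, the family $(\thet\partial_\thet)^i\eta_\thet^\circ$ has every non-integer order $p\in(0,|\alpha|)$. Differentiation in $\thet$ commutes with conjugation, since the dyadic series in Lemma~\ref{lem:order} converge locally uniformly for $\ph\neq0$. Therefore
\begin{equation}\label{eq:conj}
|\partial_\ph^j(\thet\partial_\thet)^i\eta_\thet^\circ(\ph)|\leq C|\ph|^{-j}(|\ph|/\thet)^p\qquad\text{if }0<p<\min\bigl\{\max\{j,1\},|\alpha|\bigr\}.
\end{equation}
The case $j=0$ follows from the case $j=1$, because $\eta_\thet^\circ(0)=0$. Integer values of $p$ follow from the neighbouring ones.

\subsection{Properties of \texorpdfstring{$\eta$}{eta}}

\begin{proposition}\label{prop:eta}
On $(0,\pi]$ we have $|\eta^{(j)}(\thet)|\leq C\thet^{-j}$ for $j\geq0$, and $|\eta(\thet)|\leq C(\pi-\thet)$. Furthermore, $\eta(0^+)=(2-\alpha)\pi/4$.
\end{proposition}

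\begin{proof}
The first bound follows from \eqref{eq:eta:circ} and \eqref{eq:conj} with $\ph=\thet$. Together with $\eta(\pi)=0$ it implies the second one. To find the limit, substitute $\ph=\thet x$ in \eqref{eq:eta}. By Lemma~\ref{lem:L}(1), for $\thet\leq\pi/2$ the new integrand is dominated by $C|\log x|/|1-x^2|$. Let $\ell(x)=\log|(x^\alpha-1)/(x^2-1)|$. Since $\ell(x)-\ell(1/x)=(\alpha-2)\log x$, we obtain
\[
\eta(0^+)=\frac2\pi\int_0^\infty\frac{\ell(x)-\ell(1)}{1-x^2}\,dx=\frac{2(\alpha-2)}\pi\int_0^1\frac{\log x}{1-x^2}\,dx=\frac{(2-\alpha)\pi}4.\qedhere
\]
\end{proof}

\subsection{Properties of \texorpdfstring{$\beta_k$}{beta}}
With $a_k$ as in \eqref{eq:ak}, let
\[
\beta_k^0=-\frac{g_0(0)a_k}{g(\thet)}\quad\text{if }\alpha>0,\qquad\beta_k^0=\frac{\sin\pi d}{\pi(k-d)}\quad\text{if }\alpha<0.
\]
For $\alpha<0$, direct integration shows that $\beta_k^0$ are the coefficients $\beta_k$ of the weight $|1-z|^{-2d}$, whose function $S$ is $e^{id(\pi-\ph)}$ on $(0,2\pi)$.

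\begin{proposition}\label{prop:beta}
Let $\delta$ be as in Theorem~\ref{thm:general}. For $k\thet\geq1$ and $m\geq0$,
\[
|\Delta^m(\beta_k-\beta_k^0)|\leq Ck^{-1-m}(k\thet)^{-\alpha_+-\delta}.
\]
\end{proposition}

\begin{proof}
Increasing $\delta$ slightly, we may assume that $p=\alpha_++\delta$ is not an integer. If $\alpha<0$, then by \eqref{eq:conj} the periodic extension of $e^{id(\pi-\ph)}(e^{i\eta_\thet^\circ(\ph)}-1)$ has order $\delta$, and Lemma~\ref{lem:order} applies.

Let $\alpha>0$ and $F=e^{i\eta_\thet}-1-i\eta_\thet$. Since $i\eta_\thet=\sum_{k\geq1}\hat L_\thet(k)(z^k-z^{-k})$, we have $\beta_k=\hat L_\thet(k)-\hat F(-k)$. By Lemmas~\ref{lem:order} and~\ref{lem:L}(3), it suffices to show that $F$ has order $p$. For $j\geq1$, the derivative $F^{(j)}$ is a linear combination of
\[
(e^{i\eta_\thet}-1)\eta_\thet^{(j)}\qquad\text{and}\qquad e^{i\eta_\thet}\eta_\thet^{(j_1)}\cdots\eta_\thet^{(j_r)},
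\]
where $r\geq2$, $j_l\geq1$ and $j_1+\dots+j_r=j$. By \eqref{eq:conj}, these terms are $O(|\ph|^{-j}(|\ph|/\thet)^q)$ for every positive $q$ smaller than
\[
\min\{j,\alpha\}+\min\{1,\alpha\}\qquad\text{and}\qquad\sum_{l=1}^r\min\{j_l,\alpha\},
\]
respectively. If $j>p$, then each of these thresholds is at least $\min\{j,\alpha+\min\{1,\alpha\}\}>p$, which gives the required bound. If $j<p$, then the first threshold exceeds $j$, so the first term tends to zero as $\ph\to0$. The other terms are continuous, because $j_l\leq j-1<\alpha$. Hence $F\in C^{\lfloor p\rfloor}$.

If $\alpha$ is an even integer, then by Lemma~\ref{lem:L}(2) the restriction $p<\alpha$ can be dropped from \eqref{eq:conj}. Then $L_\thet$ and $F$ have every order, and the trigonometric polynomial $\omega^{\alpha/2}/g(\thet)$ has every order greater than $\alpha$. So any $\delta>0$ is allowed.
\end{proof}

\section{The exact phase equation}\label{sec:exact}

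\subsection{The Hankel operator}
Let $b$ be a weight for which $\|H\|<1$. For $t\in[-1,1]$ we define
\[
X_t=(I-tH)^{-1}e_0,\qquad A=\tfrac12(X_1+X_{-1}),\qquad B=\tfrac12(X_1-X_{-1}).
\]

\begin{lemma}\label{lem:hankel}
Under this assumption:
\begin{enumerate}
\item $\re(X_t\overline{X_{-t}})$, and in particular $|A|^2-|B|^2$, is equal almost everywhere on $\torus$ to a constant not less than $1$;
\item $D\Phi_N^*\,(A-e^{i\Theta}B)$ is equal almost everywhere on $\torus$ to a positive constant;
\item $X_{\pm1}(0)=(1\pm\gamma_N)\prod_{k\geq N}(1-\gamma_k^2)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_t=\overline{X_t}+tz^MSX_t$. By \eqref{eq:projection}, the part of $Q_t$ with frequencies $\leq0$ is $\overline{X_t-tHX_t}=1$. Thus $Q_t\in\hardy^2$ and $Q_t(0)=1$. The function
\[
Q_tX_{-t}+Q_{-t}X_t=2\re(X_t\overline{X_{-t}})
\]
is real and belongs to $\hardy^1$, so it is constant. Its mean is $2\langle(I-t^2H^2)^{-1}e_0,e_0\rangle\geq2$. This proves (1).

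Next, let $R=(Q_1+Q_{-1})/(2D)\in\hardy^2$. Then
\begin{equation}\label{eq:R}
DR=\overline A+z^MSB,\qquad z^MD\overline R=\overline B+z^MSA=\tfrac12(Q_1-Q_{-1}).
\end{equation}
The second identity shows that $z^M\overline R\in z\hardy^2$, so $R$ is a polynomial of degree at most $N$. The first one gives $bR=\overline{DA}+z^MDB$, so $R$ is orthogonal to $z,\dots,z^N$. As $R(0)=1/D(0)$, we conclude that $R=\Phi_N^*/D(0)$. The Fourier coefficients of $bR$ at $0$ and $M$ are $D(0)A(0)$ and $D(0)B(0)$, and (3) follows from \eqref{eq:opuc}. Finally, $z^M\overline R=e^{i\Theta}R$, so \eqref{eq:R} yields $DR(A-e^{i\Theta}B)=|A|^2-|B|^2$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:wiener}
Let $\alpha>0$ and $b=b_\thet$. Then $\|H\|<1$ and $\sum_j\|H^je_0\|_{\ell^1}<\infty$. For $t\in[-1,1]$, the function $X_t$ has no zeros in $\overline\disk$, and it is positive on $[-1,1]$.
\end{lemma}

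\begin{proof}
By Proposition~\ref{prop:beta}, the sequence $(\beta_k:k\geq1)$ is summable. Hence $H$ is compact both on $\ell^1$ and on $\ell^2$. Suppose that $Hf=\nu f$ with real $f\in\ell^2$ and $|\nu|\geq1$. Since $|S|=1$, \eqref{eq:projection} forces $z^MSf=-\nu\overline f$, that is, $z^MDf=-\nu\overline{Df}$. The two sides have no frequencies in common, so $f=0$. Therefore $\|H\|<1$. Eigenvectors in $\ell^1$ belong to $\ell^2$, so the spectral radius of $H$ on $\ell^1$ is also less than $1$.

It follows that $X_t(z)$ is continuous on $[-1,1]\times\overline\disk$. By Lemma~\ref{lem:hankel}(1), it does not vanish for $z\in\torus$. Since $X_0=1$, the argument principle shows that it does not vanish for $z\in\disk$ either. For real $z$ it is real, and hence positive by continuity in $t$.
\end{proof}

\subsection{Location of the eigenvalues}

\begin{proposition}\label{prop:exact}
Let $g$ be admissible, $\thet\in(0,\pi)$ and $b=b_\thet$. Assume that $\|H\|<1$ and that $X_{\pm1}$ are continuous on $\torus\setminus\{1\}$. Then $X_{\pm1}(e^{i\ph})$ has a continuous argument on $(0,\pi]$ which vanishes at $\pi$. With this choice, for $1\leq n\leq N$, the number
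\[
Z_n(\thet)=M\thet+\eta(\thet)+2\arg X_{\eps_n}(e^{i\thet})-n\pi
\]
satisfies $\sgn Z_n(\thet)=\sgn(\thet-s_n)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We show that $\sgn(\Theta(\thet)-n\pi)=\sgn(\thet-s_n)$. For $1\leq j\leq N$, let $\ph_j\in(0,\pi)$ be the solution of $\Theta(\ph_j)=j\pi$. The non-zero real polynomial $\Phi_N^*-(-1)^jz\Phi_N$ vanishes at $e^{\pm i\ph_j}$. It is therefore equal to $z(\omega-\omega(\ph_j))f$ for a polynomial $f\neq0$ of degree less than $N$. It is also orthogonal to $z,\dots,z^N$, which means that
\[
T_N(\omega b)f=\omega(\ph_j)T_N(b)f.
\]
Thus $\omega(\ph_1)<\dots<\omega(\ph_N)$ are all the eigenvalues of $T_N(b)^{-1/2}T_N(\omega b)T_N(b)^{-1/2}$. By the definition of $b_\thet$,
\[
T_N(\omega b)-\omega(\thet)T_N(b)=\sgn(\alpha)\bigl(T_N(g)-g(\thet)I\bigr).
\]
By Sylvester's law of inertia, the $n$th smallest eigenvalue of the left-hand side has the sign of $\ph_n-\thet$. That of the right-hand side has the sign of $s_n-\thet$. The claim follows.

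\textit{Step 2.} By Lemma~\ref{lem:hankel}(1), the function $A(e^{i\ph})+wB(e^{i\ph})$ has no zeros on the simply connected set of pairs $(\ph,w)\in(0,\pi]\times\overline\disk$. It is real on $\{\pi\}\times[-1,1]$. It is positive there by Lemma~\ref{lem:hankel}(2), because $D(-1)>0$ and $\Phi_N^*(-1)>0$. We choose its continuous argument to vanish on that segment. By Lemma~\ref{lem:hankel}(2),
\begin{equation}\label{eq:Theta}
\Theta(\ph)=M\ph+\eta_\thet(\ph)+2\arg\bigl(A(e^{i\ph})-e^{i\Theta(\ph)}B(e^{i\ph})\bigr)
\end{equation}
modulo $2\pi$. Both sides are continuous on $(0,\pi]$ and agree at $\pi$, so \eqref{eq:Theta} holds exactly.

Now evaluate $A$ and $B$ at $e^{i\thet}$, and let $F(x)=x-2\arg(A-e^{ix}B)$. Then
\[
F'(x)=\frac{|A|^2-|B|^2}{|A-e^{ix}B|^2}>0.
\]
By \eqref{eq:Theta}, $Z_n(\thet)=F(\Theta(\thet))-F(n\pi)$, and it remains to apply Step~1.
\end{proof}

\section{Estimates of the correction term}\label{sec:correction}

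\subsection{Pure symbols}\label{sec:pure}
In this subsection $g_0=1$ and $\alpha\in(0,2)$. For $x\in(0,1)$ we set
\[
r=2\sin\frac\thet2,\qquad u=u(x)=\frac{1-x}{r\sqrt x},\qquad W=u^{-\alpha}-e^{-i\alpha\pi/2},\qquad\chi(x)=\arg W\in(0,\pi).
\]
The function $\chi$ is decreasing, and
\begin{equation}\label{eq:chi}
\chi=\arccot\frac{u^{-\alpha}-\cos(\alpha\pi/2)}{\sin(\alpha\pi/2)},\qquad\sin\chi=\frac{\sin(\alpha\pi/2)}{|W|}.
\end{equation}
We have $|W|\geq u^{-\alpha}$ if $\alpha\geq1$, and $|W|\geq u^{-\alpha}\sin(\alpha\pi/2)\geq\alpha u^{-\alpha}$ if $\alpha\leq1$. Hence $|u\,\partial_u\log W|\leq2$, and so
\begin{equation}\label{eq:lipschitz}
\text{$\chi$ and $\log\sin\chi$ are $2$-Lipschitz functions of $\log u$.}
\end{equation}

\begin{lemma}\label{lem:density}
The function \eqref{eq:eta} coincides with the function $\eta$ of \cite{w}. For $f\in\ell^2$ and $z\in\disk$,
\begin{equation}\label{eq:H:integral}
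(Hf)(z)=\int_0^1\frac{f(x)\mu(x)}{1-xz}\,dx,
\end{equation}
where
\[
\mu(x)=\frac1\pi\,x^{N-\chi(x)/\pi}e^{-J(x)}\sin\chi(x),\qquad J(x)=\frac1\pi\int_0^1\frac{(1-x^2)(\chi(x)-\chi(t))}{(1-tx)(t-x)}\,dt.
\]
Moreover, $\pi\mu(x)\leq x^{N-1}\sin\chi(x)$ for all $x$, and $\mu(x)\geq C^{-1}x^N\sin\chi(x)$ for $x\geq1/2$.
\end{lemma}

\begin{proof}
The function $(w^{\alpha/2}-r^\alpha)/(w-r^2)$ is holomorphic and zero-free in $\C\setminus(-\infty,0]$. Substituting $w=2-z-1/z$, we extend $b=b_\thet$ and $\log b$ holomorphically to $z\in\C\setminus[0,\infty)$. On the upper side of $(0,1)$ we have $w=-r^2u^2+i0$, and so $\im\log b(x+i0)=-\chi(x)$. Collapsing the unit circle onto the slit $[0,1]$, we find that $\hat L_\thet(k)=\frac1\pi\int_0^1x^{k-1}\chi(x)\,dx$ for $k\geq1$. Thus
\[
\log D(z)=\log D(0)+\frac1\pi\int_0^1\frac{z\chi(t)}{1-tz}\,dt,\qquad z\in\C\setminus[1,\infty).
\]
In particular,
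\[
\eta(\thet)=2\im\log D(e^{i\thet})=\frac2\pi\int_0^1\frac{\chi(t)\sin\thet}{(1-t)^2+tr^2}\,dt,
\]
which is the definition given in Section~4.2 of \cite{w}.

The same deformation of the contour, applied to $S=D^2/b$, gives $\beta_{M+j}=\int_0^1x^j\mu(x)\,dx$ with
\[
\mu(x)=\frac1\pi\,x^N\frac{D(x)^2}{|b(x+i0)|}\sin\chi(x).
\]
Since $b(z)=D(z)D(1/z)$, we have
\[
\log\frac{D(x)^2}{|b(x+i0)|}=\frac1\pi\,\mathrm{p.v.}\!\int_0^1\Bigl(\frac x{1-tx}-\frac1{x-t}\Bigr)\chi(t)\,dt.
\]
The kernel in brackets is equal to $(1-x^2)/((1-tx)(t-x))$, and its principal value integral is $-\log x$. This gives the stated formula for $\mu$. As $\chi$ is decreasing, $J\geq0$. The upper bound for $\mu$ follows, and so does \eqref{eq:H:integral}.

For the lower bound, let $x\geq1/2$ and $v=(1-t)/(1-x)$. Then $|\chi(x)-\chi(t)|\leq C|\log v|$. Indeed, for $t\geq1/4$ this follows from \eqref{eq:lipschitz}, while for $t<1/4$ we have $v>3/2$. Since $1-tx\geq(1-x)\max\{1,v\}$, we conclude that
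\[
J(x)\leq C\int_0^\infty\frac{|\log v|}{\max\{1,v\}\,|1-v|}\,dv<\infty.\qedhere
\]
\end{proof}

By \eqref{eq:H:integral}, the terms of the series in Theorem~\ref{thm:exact} are
\begin{equation}\label{eq:hj}
h_j(\thet)=\int_{(0,1)^j}\frac{\mu(x_1)\cdots\mu(x_j)\,dx_1\cdots dx_j}{(1-e^{i\thet}x_1)(1-x_1x_2)\cdots(1-x_{j-1}x_j)}.
\end{equation}

\begin{lemma}\label{lem:mass}
Let $N\geq2$ and $\thet=s_n$. There is an absolute constant $q<1$ such that $0\leq H\leq qI$. Furthermore, $\beta_M\leq1/N$ and
\[
\beta_M=\int_0^1\mu\,dx\approx\int_0^1(1+u)\mu\,dx\approx\frac{\alpha(2-\alpha)}{N((n+1)^\alpha-1)}.
\]
\end{lemma}

\begin{proof}
We have $\langle Hf,f\rangle=\int_0^1f^2\mu\,dx$ for real $f$. By Hilbert's inequality and Lemma~\ref{lem:density}, for the first claim it suffices to prove that $x^{N-1}\sin\chi\leq q$. If $u\leq e^{-\pi}$, then $|W|\geq u^{-\alpha}-1\geq\alpha\pi$, and so $\sin\chi\leq1/2$. If $u>e^{-\pi}$, then $1-x\geq1/(CN)$, because $r\approx n/N$ by \eqref{eq:location}. In this case $x^{N-1}\leq e^{-1/(2C)}$. The bound $\beta_M\leq1/N$ follows from $\mu\leq x^{N-1}$.

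Let $\sigma$ be the value of $\sin\chi$ at $u_0=1/(n+1)$. At this point
\[
(n+1)^\alpha-1\leq|W|\leq(n+1)^\alpha-1+\frac{\alpha\pi}2\leq C\bigl((n+1)^\alpha-1\bigr),
\]
and hence $\sigma\approx\alpha(2-\alpha)/((n+1)^\alpha-1)$. For $u\leq u_0$ we have $\sin\chi\leq\sigma$ by \eqref{eq:chi}, and for $u\geq u_0$ we have $\sin\chi\leq\sigma(u/u_0)^2$ by \eqref{eq:lipschitz}. Since $u\leq u/u_0\approx N(1-x)/\sqrt x$ and $N\geq2$,
\[
\int_0^1(1+u)\mu\,dx\leq C\sigma\int_0^1\bigl(x^{N-1}+N^3x^{N-5/2}(1-x)^3\bigr)\,dx\leq\frac{C\sigma}N.
\]
On the other hand, if $1/(4N)\leq1-x\leq1/(2N)$, then $u\approx u_0$. For such $x$, \eqref{eq:lipschitz} and Lemma~\ref{lem:density} give $\mu(x)\geq\sigma/C$. Therefore $\beta_M\geq\sigma/(CN)$.
\end{proof}

\begin{proposition}\label{prop:pure}
Let $N\geq2$, $\thet=s_n$ and $\eps=\pm1$. Then
\[
|X_\eps(e^{i\thet})|\approx1,\qquad\eps\im X_\eps(e^{i\thet})\approx\beta_M\cot\frac\thet2.
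\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wiener}, $X_\eps>0$ on $[0,1]$. By \eqref{eq:H:integral},
\begin{equation}\label{eq:X:integral}
X_\eps(z)=1+\eps\int_0^1\frac{X_\eps(x)\mu(x)}{1-xz}\,dx,\qquad z\in\overline\disk\setminus\{1\}.
\end{equation}
Lemma~\ref{lem:mass} and the spectral theorem show that
\begin{equation}\label{eq:X:mass}
\frac{\beta_M}2\leq\int_0^1X_\eps\mu\,dx=\langle H(I-\eps H)^{-1}e_0,e_0\rangle\leq\frac{\beta_M}{1-q}.
\end{equation}
Since $|1-xe^{i\thet}|\geq\sin(\thet/2)\geq1/(CN)$ and $\beta_M\leq1/N$, we get $|X_{\pm1}(e^{i\thet})|\leq C$. By Lemma~\ref{lem:hankel}(1), the product of these two moduli is at least $1$. This proves the first claim.

Because $|1-xe^{i\thet}|^2=xr^2(1+u^2)$, formula \eqref{eq:X:integral} gives
\[
\eps\im X_\eps(e^{i\thet})=\frac12\cot\frac\thet2\int_0^1\frac{X_\eps\mu}{1+u^2}\,dx.
\]
The upper bound now follows from \eqref{eq:X:mass}. For the lower bound, let $d\nu=\min\{X_\eps,1\}\mu\,dx$. By \eqref{eq:X:integral}, we have $X_{-1}\leq1\leq X_1$ on $(0,1)$. So for either sign the total mass of $\nu$ is at least $\beta_M/2$. By H\"older's inequality and Lemma~\ref{lem:mass},
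\[
\int_0^1\frac{X_\eps\mu}{1+u^2}\,dx\geq\int\frac{d\nu}{(1+u)^2}\geq\frac{\bigl(\int d\nu\bigr)^3}{\bigl(\int(1+u)\,d\nu\bigr)^2}\geq\frac{\beta_M}C.\qedhere
\]
\end{proof}

\subsection{Admissible symbols}
For a general admissible symbol the operator $H$ need not be positive, and we rely on Proposition~\ref{prop:beta} instead. For $\eps=\pm1$, let
\[
\kappa_\eps(\thet)=-\frac{\eps c_\alpha g_0(0)}{N^\alpha g(\thet)}\quad\text{if }\alpha>0,\qquad\kappa_\eps(\thet)=-\eps d-d^2\quad\text{if }\alpha<0.
\]

\begin{proposition}\label{prop:general}
Let $g$ and $\delta$ be as in Theorem~\ref{thm:general}. There is a constant $K_0$ such that, for $\thet\in(0,\pi)$ with $N\thet\geq K_0$, the assumptions of Proposition~\ref{prop:exact} are satisfied and
\begin{equation}\label{eq:correction}
-2\arg X_\eps(e^{i\thet})=\frac{\cot(\thet/2)}N\Bigl(\kappa_\eps(\thet)+O\bigl((N\thet)^{-\alpha_+-\delta}\bigr)\Bigr).
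\end{equation}
If $\alpha>0$, then also $|h_j(\thet)|\leq C^j(N\thet)^{-1-j\alpha}$ for $j\geq1$.
\end{proposition}

\begin{proof}
Let $\tau=(N\thet)^{-\alpha_+}\leq1$. Note that $N\geq K_0/\pi$ is large when $K_0$ is large.

\textit{Step 1.} By Proposition~\ref{prop:beta}, for $k\geq N$,
\begin{equation}\label{eq:beta:bounds}
|\Delta^m\beta_k|\leq C\tau k^{-1-m},\qquad|\beta_k-\beta_k^0|\leq C\tau(N\thet)^{-\delta}k^{-1}.
\end{equation}
In particular, $\|He_0\|\leq C\tau N^{-1/2}$. If $\alpha>0$, Hilbert's inequality gives $\|H\|\leq C\tau$. If $\alpha<0$, let $H^0$ be the Hankel matrix built from $\beta_k^0$. In the same way,
\begin{equation}\label{eq:H0}
\|H^0\|\leq\sin\pi d<1,\quad\|H-H^0\|\leq C(N\thet)^{-\delta},\quad\|(H-H^0)e_0\|\leq C(N\thet)^{-\delta}N^{-1/2}.
\end{equation}
In both cases, for large $K_0$ the norm of $H$ is bounded by a constant less than $1$.

\textit{Step 2.} Write $X_\eps=1+\eps Y$. Then $Y=(I-\eps H)^{-1}He_0$, so $\|Y\|\leq C\tau N^{-1/2}$, and
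\[
Y_j=\beta_{M+j}+\eps\sum_{l\geq0}\beta_{M+j+l}Y_l.
\]
We use this formula also to define $Y_{-1}$. By \eqref{eq:beta:bounds} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Y}
|\Delta^mY_j|\leq C\tau N^{-1/2}(M+j)^{-1/2-m},\qquad j\geq-1.
\end{equation}
Since $(1-z)Y(z)=Y_0+\sum_{j\geq0}\Delta Y_jz^{j+1}$, the function $Y$ is continuous on $\overline\disk\setminus\{1\}$, and
\begin{equation}\label{eq:Y:sup}
|Y(e^{i\ph})|\leq\frac{C\tau}{N\ph}\leq\frac12\qquad\text{for }\thet\leq\ph\leq\pi.
\end{equation}
Thus Proposition~\ref{prop:exact} applies, and the argument chosen there is the principal one at $e^{i\thet}$. If $\alpha>0$, then $\|H^{j-1}e_0\|\leq(C\tau)^{j-1}N^{-1/2}$ for $j\geq2$. The same reasoning applied to $H^je_0$ gives $|h_j(\thet)|\leq(C\tau)^j/(N\thet)$ for $j\geq1$.

\textit{Step 3.} Two applications of summation by parts give
\begin{align*}
\omega(\thet)\sum_{j\geq1}Y_j\sin j\thet&=Y_0\sin\thet-\sum_{j\geq1}\Delta^2Y_{j-1}\sin j\thet,\\
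\omega(\thet)\sum_{j\geq1}\Delta^2Y_{j-1}\sin j\thet&=\Delta^2Y_{-1}\sin\thet-\sum_{j\geq1}\Delta^4Y_{j-2}\sin j\thet.
\end{align*}
By \eqref{eq:Y} and $|\sin j\thet|\leq j\sin\thet$, the last right-hand side is $O(\tau N^{-3}\sin\thet)$. Hence
\[
2\im Y(e^{i\thet})=\cot\frac\thet2\,\Bigl(Y_0+O\bigl(\tau N^{-1}(N\thet)^{-2}\bigr)\Bigr).
\]
We have $\arg(1+w)=(1+O(|w|))\im w$ for $|w|\leq1/2$, and $|Y_0|\leq C\tau/N$. So by \eqref{eq:Y:sup},
\begin{equation}\label{eq:arg:Y0}
-2\arg X_\eps(e^{i\thet})=\cot\frac\thet2\,\Bigl(-\eps Y_0+O\bigl(\tau N^{-1}(N\thet)^{-1}\bigr)\Bigr).
\end{equation}

\textit{Step 4.} It remains to evaluate
\begin{equation}\label{eq:Y0}
Y_0=\beta_M+\eps\langle(I-\eps H)^{-1}He_0,He_0\rangle.
\end{equation}
Suppose that $\delta<\min\{|\alpha|,1\}$. If $\alpha>0$, the second term is $O(\tau^2/N)$, and \eqref{eq:correction} follows from \eqref{eq:ak}, \eqref{eq:beta:bounds} and \eqref{eq:arg:Y0}. If $\alpha<0$, then by \eqref{eq:beta:bounds}, \eqref{eq:H0} and the resolvent identity, replacing $\beta_k$ by $\beta_k^0$ changes \eqref{eq:Y0} by $O(N^{-1}(N\thet)^{-\delta})$. After this replacement we can apply Lemma~\ref{lem:hankel}(3) to the weight $|1-z|^{-2d}$, and $\eps Y_0=X_\eps(0)-1$ becomes
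\[
\Bigl(1+\frac{\eps d}{M-d}\Bigr)\prod_{k\geq M}\Bigl(1-\frac{d^2}{(k-d)^2}\Bigr)^{-1}-1=\frac{\eps d+d^2}N+O(N^{-2}).
\]
Again \eqref{eq:correction} follows.

Finally, if $\alpha$ is an even integer and $\delta>0$ is arbitrary, the first bound in \eqref{eq:beta:bounds} holds with $\tau=(N\thet)^{-\alpha-\delta}$. Steps~1--3 with this $\tau$ show that \eqref{eq:arg:Y0} is $O(\tau N^{-1}\cot(\thet/2))$, as required.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Asymptotics of eigenvalues}
We write $\zeta(\thet)=M\thet+\eta(\thet)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\thet=s_n$ and $\eps=\eps_n$. By Lemma~\ref{lem:wiener} and Proposition~\ref{prop:exact}, $Z_n(s_n)=0$. Hence
\begin{equation}\label{eq:mvt}
-2\arg X_\eps(e^{is_n})=\zeta(s_n)-n\pi=\zeta'(\xi)(s_n-\thet_n)
\end{equation}
for some $\xi$ between $s_n$ and $\thet_n$. By \eqref{eq:quoted}, $N\leq\zeta'(\xi)\leq M$ and $|s_n-\thet_n|\leq\pi/M$. So the argument in \eqref{eq:mvt} lies in $[-\pi/2,\pi/2]$, and it is comparable with its sine. Proposition~\ref{prop:pure} and \eqref{eq:location} now yield
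\[
(-1)^n(\zeta(s_n)-n\pi)=2\eps\arg X_\eps(e^{is_n})\approx\beta_M\cot\frac{s_n}2\approx\frac{N\beta_M\rho}n.
\]
By Lemma~\ref{lem:mass}, this is \eqref{eq:sharp:phase}. By \eqref{eq:mvt}, \eqref{eq:location} and the mean value theorem for $g$,
\[
(-1)^n(\lambda_n-g(\thet_n))\approx\alpha\Bigl(\frac nN\Bigr)^{\alpha-1}\frac{\beta_M\rho^2}n\approx\frac{\alpha^2(2-\alpha)}{1-(n+1)^{-\alpha}}\,\frac{\rho^2}{n^2N^\alpha}.
\]
To obtain \eqref{eq:sharp}, we use $1/(1-e^{-x})\approx1+1/x$ with $x=\alpha\log(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:eta}, $\zeta(0^+)<\pi$ and $\zeta(\pi)=M\pi$. So the solutions of \eqref{eq:phase} form a non-empty compact subset of $(0,\pi)$. Any finite set of values of $N$ can therefore be absorbed into the constants, and we assume that $N$ is large. From $\eta(0^+)<\pi$ and $|\eta(\thet)|\leq C(\pi-\thet)$ we see that every solution $\xi=\thet_n$ satisfies
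\begin{equation}\label{eq:range}
\xi\approx n/N,\qquad\pi-\xi\approx\rho.
\end{equation}

Let $n\geq n_0$, with $n_0$ large. By Proposition~\ref{prop:general}, $Z_n(K_0/N)\leq C-n\pi<0$, and so $s_n>K_0/N$ by Proposition~\ref{prop:exact}. We may thus apply both propositions at $\thet=s_n$, which gives
\[
\zeta(s_n)-n\pi=\frac{\cot(s_n/2)}N\Bigl(\kappa_{\eps_n}(s_n)+O\bigl((Ns_n)^{-\alpha_+-\delta}\bigr)\Bigr).
\]
The right-hand side is $O(\pi-s_n)$, so $s_n$ satisfies \eqref{eq:range} as well. In the range \eqref{eq:range} we have $\zeta'(\xi)=N(1+O(1/n))$ by Proposition~\ref{prop:eta}. Hence $\thet_n$ is unique. Since $\kappa_{\eps_n}(s_n)=O(n^{-\alpha_+})$, we also get
\begin{equation}\label{eq:difference}
s_n-\thet_n=\frac{\cot(s_n/2)}{N^2}\Bigl(\kappa_{\eps_n}(s_n)+O(n^{-\alpha_+-\delta})\Bigr).
\end{equation}
In particular, $|s_n-\thet_n|\leq Cn^{-2}\min\{\thet_n,\pi-\thet_n\}$. By \eqref{eq:g:bounds}, each of the functions $g(\xi)$, $g'(\xi)$ and $\cot(\xi/2)$ changes by a factor $1+O(n^{-2})$ between $\thet_n$ and $s_n$. Therefore
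\[
\lambda_n-g(\thet_n)=\frac{g'(\thet_n)\cot(\thet_n/2)}{N^2}\Bigl(\kappa_{\eps_n}(\thet_n)+O(n^{-\alpha_+-\delta})\Bigr).
\]
This is the desired formula in both cases, because $-\eps_n=(-1)^n$, and $d=-\alpha/2$ for $\alpha<0$.

For $n<n_0$, the factors in front of the brackets in the theorem have modulus comparable with $N^{-\alpha}$, and so does $g(\thet_n)$. It is thus enough to know that $0<\lambda_n\leq CN^{-\alpha}$. If $\alpha>0$, this follows from $\lambda_n\leq\lambda_{n_0}$. If $\alpha<0$, it follows from $\lambda_n\leq\lambda_1$ and \eqref{eq:lambda1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:wiener}, the series converges absolutely to $X_t(e^{i\thet})\neq0$. The function $X_t(e^{i\ph})$ is continuous and zero-free for $(t,\ph)\in[-1,1]\times[0,\pi]$, and it is positive when $t=0$ or $\ph=\pi$. Hence the argument chosen in the theorem agrees with the one in Proposition~\ref{prop:exact}. Equation \eqref{eq:exact} thus reads $Z_n(\thet)=0$, and its only solution is $s_n$. The bound for $h_j(s_n)$ follows from Proposition~\ref{prop:general}, because we have shown that $Ns_n\geq K_0$ and $Ns_n\approx n$ for $n\geq n_0$.
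\end{proof}

\subsection{Approximation formulas}

\begin{proof}[Proof of Corollary~\ref{cor:expansion}]
We need to expand $g(\thet_n)$. For bounded $n$ all terms are $O(N^{-\alpha})$, so let $n$ be large. By \eqref{eq:g:bounds} and Proposition~\ref{prop:eta}, the functions $\eta(Ux)$ and $U^{-\alpha}g(Ux)$ are bounded with all their derivatives on $[1/2,\min\{3/2,\pi/U\}]$, uniformly in $U$. For $0\leq h\leq1/(n\pi)$, the equation $x=1-h\eta(Ux)$ has a unique solution $x(h)$ in this interval. By the implicit function theorem, the derivatives of $x(h)$ are uniformly bounded. By Lagrange's inversion formula, the $k$th Taylor coefficient of $g(Ux(h))$ at $h=0$ is $(-U)^k(g'\eta^k)^{(k-1)}(U)/k!$. For $h=1/(n\pi)$ we have $Ux(h)=\thet_n$ and $Uh=1/M$, and the Taylor remainder is $O(U^\alpha n^{-K-1})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
Fix $\alpha$ and $n$, multiply \eqref{eq:sharp} by $(N/2)^\alpha$, and let $N\to\infty$. By Proposition~\ref{prop:eta}, $N\thet_n/2\to n\pi/2-(2-\alpha)\pi/8$. It remains to see that $(N/2)^\alpha\lambda_n\to\Lambda_n$. Limits of this kind go back to Parter \cite{parter}; we include a short proof.

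The numbers $\Lambda_n$ are the minimax values of the form $\mathcal E(f)=\frac1{2\pi}\int_\R|\xi|^\alpha|\hat f(\xi)|^2d\xi$ on $C_c^\infty(-1,1)$, where $\hat f$ now denotes the Fourier transform. For such $f$, let $v_k=f(-1+2k/N)$. By the Poisson summation formula, $(2/N)\|v\|^2\to\|f\|_{L^2}^2$ and $(N/2)^{\alpha-1}\langle T_N(g)v,v\rangle\to\mathcal E(f)$. Hence $\limsup(N/2)^\alpha\lambda_n\leq\Lambda_n$.

Conversely, fix a smooth, compactly supported probability density $\psi$. Let $\psi_R$ be the convolution of $\psi(\cdot/R)/R$ with the indicator of $[0,1]$, so that $|\hat\psi_R(\xi)|^2=\omega(\xi)\xi^{-2}|\hat\psi(R\xi)|^2$. For $|\ph|\leq\pi$,
\[
\sum_{j\in\Z}|\ph+2\pi j|^\alpha|\hat\psi_R(\ph+2\pi j)|^2\leq(1+\delta_R)g(\ph),\qquad|\hat\psi_R(\ph)|^2\geq1-C_Rg(\ph),
\]
where $\delta_R\to0$ as $R\to\infty$. If $v$ lies in the span of the first $n$ eigenvectors of $T_N(g)$, then $f=\sum_kv_k\psi_R(\cdot-k)$ therefore satisfies $\mathcal E(f)\leq(1+\delta_R)\lambda_n\|v\|^2$ and $\|f\|_{L^2}^2\geq(1-C_R\lambda_n)\|v\|^2$. These functions are supported in a fixed interval of length $N+O(R)$, and $\lambda_n\to0$. By scaling, $\Lambda_n\leq(1+\delta_R)\liminf(N/2)^\alpha\lambda_n$, and we let $R\to\infty$.
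\end{proof}

\subsection{Numerical examples}
The constant in \eqref{eq:pure:leading} can be checked against the computations reported in Section~6.3 of \cite{w}. For $N=1000$ and $n=500$, the solution $\thet_n$ is close to $\pi/2$. The leading term in \eqref{eq:pure:leading} then predicts that the relative error $|\lambda_n-g(\thet_n)|/\lambda_n$ is close to $\alpha c_\alpha2^{-1-\alpha/2}N^{-2-\alpha}$.
\begin{center}
\begin{tabular}{lccc}
 & $\alpha=1/2$ & $\alpha=1$ & $\alpha=3/2$\\ \hline
predicted by \eqref{eq:pure:leading} & $1.33\times10^{-9}$ & $1.13\times10^{-10}$ & $4.22\times10^{-12}$\\
reported in \cite{w} & $1.3\times10^{-9}$ & $1.1\times10^{-10}$ & $4.2\times10^{-12}$
\end{tabular}
\end{center}
The values agree in all reported digits.

\end{document}
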